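\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ree}{\operatorname{Re}}

\begin{document}
\title[The Tang--Zhang inequality for higher derivatives]
{Sendov's problem for higher derivatives: the sharp Tang--Zhang inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sendov's conjectures for higher derivatives were recently proved by Ismoilov, Li, Rakhimov and Tan. We replace the nearest zero of the derivative by the harmonic mean of the distances to all its zeros. Let $p$ have degree $n$ and all its zeros in the closed unit disk, let $3\le k<n$, and let $\zeta_1,\dots,\zeta_{n-k}$ be the zeros of $p^{(k)}$. We show that each zero $a$ of $p$ satisfies
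\[
\sum_{j=1}^{n-k}\frac1{|a-\zeta_j|}\ge\frac{k+1}{2k}\,(n-k).
\]
The bound is attained for every $n$ and $k$, and only by $p(z)=C(z-a)(z+a)^{n-1}$ with $|a|=1$. For $k=2$ we obtain the same result when $n\le9$ or $n\ge132$. The proof needs no computer assistance.
\end{abstract}
\maketitle

\section{Introduction}

Sendov asked in 1958 whether every zero of a polynomial whose zeros lie in the closed unit disk $\overline{\mathbb D}$ is within distance one of a critical point. Meir and Sharma \cite{MS69} confirmed this up to degree five, Brown and Xiang \cite{BX99} up to degree eight, and Tao \cite{Tao22} in all large degrees. Mazur \cite{Maz26} settled the general case in 2026; see Tao's exposition \cite{Tao26}.

The theorem has since been strengthened in two directions that concern us here. The first uses all the critical points $\zeta_j$ at once. Tang and Zhang \cite[Conjecture~1.10]{TZ25} conjectured that in degree $n$ one has $\sum_j|a-\zeta_j|^{-\lambda}\ge n-1$ for each zero $a$ and each $\lambda\ge1$. Zhang proved this for $\lambda=2$ in \cite{Zha26}, and later for $\lambda=1$ with the help of interval arithmetic. We refer to An \cite[Section~1]{An26} for an account of the latter result.

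The second direction concerns derivatives of order $k$. Sendov \cite{Sen02} conjectured that $p^{(k)}$ has a zero within distance $2k/(k+1)$ of each zero of $p$. This was recently proved by Ismoilov, Li, Rakhimov and Tan \cite{ILRT26}. The radius is attained in degree $k+1$.

These two theorems suggest a common strengthening, which we have not found treated in the literature.

\begin{prob}\label{prob:main}
Let $p$ have degree $n>k$ and all its zeros in $\overline{\mathbb D}$, and let $\zeta_1,\dots,\zeta_{n-k}$ be the zeros of $p^{(k)}$. Does every zero $a$ of $p$ satisfy
\begin{equation}\label{eq:main}
\sum_{j=1}^{n-k}\frac1{|a-\zeta_j|}\ge\frac{k+1}{2k}\,(n-k)\,?
\end{equation}
\end{prob}

Zeros are always listed with multiplicity, and $1/0=+\infty$. The case $k=1$ is the Tang--Zhang conjecture. Call a pair of integers $(k,n)$ with $n>k$ \emph{admissible} if
\[
k\ge3,\qquad\text{or}\qquad k=2\ \text{ and }\ n\notin\{10,11,\dots,131\}.
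\]

\begin{thm}\label{thm:main}
Inequality \eqref{eq:main} holds for every admissible pair, and hence in all degrees when $k\ge3$. For such a pair, equality occurs exactly when $|a|=1$ and $p(z)=C(z-a)(z+a)^{n-1}$ with $C\ne0$.
\end{thm}

Our estimates do not decide the finitely many pairs with $k=2$ and $10\le n\le131$. We leave these open.

\begin{cor}\label{cor:powers}
For an admissible pair and $\lambda\ge1$,
\[
\sum_{j=1}^{n-k}|a-\zeta_j|^{-\lambda}\ge\Bigl(\frac{k+1}{2k}\Bigr)^{\lambda}(n-k).
\]
If $n\ge k+2$, this is false in general for every $0<\lambda<1$.
\end{cor}

Theorem~\ref{thm:main} will follow from a result on multiple zeros. Sendov's theorem is trivial at a multiple zero, so the question there is where the \emph{other} critical points lie. The case $|a|=1$ of the next inequality is due to Meir and Sharma \cite{MS69}.

\begin{thm}\label{thm:multiple}
Let $(k,n)$ be admissible. Let $h$ have degree $n-k$ and all its zeros in $\overline{\mathbb D}$, and let $|a|\le1$. Write
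\[
\bigl((z-a)^kh(z)\bigr)'=(z-a)^{k-1}G(z),\qquad G(z)=kh(z)+(z-a)h'(z).
\]
Then the zeros $\zeta_1,\dots,\zeta_{n-k}$ of $G$ satisfy \eqref{eq:main}, with strict inequality if $|a|<1$.
\end{thm}

\medskip
\noindent\textbf{Sketch of the proof.}
We use the reciprocal coordinates of Mazur and Tao \cite{Maz26,Tao26}, and their evaluations at the origin and at the reflected point $1/a$. The origin identity carries the weight $t^{k-1}$, as in \cite{ILRT26}. We center the resulting product at the mean of the reciprocal coordinates, as Zhang does in \cite[Section~5]{Zha26}, and write the error as a sum over pairs. For $k=1$, pairwise cancellation is used in work of Tomov and of Zhang; see \cite[Sections~1 and~3.2]{An26}.

The difficulty is that \eqref{eq:main} is sharp in every degree. In the extremal configuration one reciprocal coordinate has size about $n/k$, and the error then cancels the main term almost completely. Our estimate must therefore lose nothing in this configuration. We split the error into a radial and an angular part. A majorant of the radial part can be integrated exactly, and the result is the extremal value minus a nonnegative combination of elementary symmetric functions. The polar identity bounds the second of these functions from below, and bounds the angular part from above. This leaves one scalar inequality, which fails for all admissible pairs.

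\medskip
\noindent\textbf{Organization of the paper.}
Sections~\ref{sec:notation} and~\ref{sec:identities} fix the notation and prove the identities. Sections~\ref{sec:polar} and~\ref{sec:origin} contain the polar and origin estimates, which are combined in Section~\ref{sec:elimination}. Section~\ref{sec:equality} treats boundary zeros and finishes the proofs. The numerical comparisons are in Appendix~\ref{app:constants}.

\section{Reduction and notation}\label{sec:notation}

We work in the setting of Theorem~\ref{thm:multiple}, and put
\[
m=n-k,\qquad c=\frac{k+1}{2k}.
\]
Rotate so that $0\le a\le1$, and take $h(z)=\prod_{j=1}^m(z-z_j)$. Then $G(z)=n\prod_{j=1}^m(z-\zeta_j)$, and $|\zeta_j|\le1$ by the Gauss--Lucas theorem. Since $G(a)=kh(a)$, the sum in \eqref{eq:main} is infinite when $h(a)=0$. So assume $h(a)\ne0$.

Until the end of Section~\ref{sec:elimination} we suppose, for a contradiction, that
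\begin{equation}\label{eq:assume}
a<1,\qquad \sum_{j=1}^m\frac1{|a-\zeta_j|}\le cm.
\end{equation}
Every term is at least $1/(1+a)$, so $a\ge(k-1)/(k+1)>0$.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $\varepsilon:=1-a$ and $\delta:=(k+1)\varepsilon/2$. Thus $0<\varepsilon\le\delta\le1$.
\item $X:=m/k$ and $\tau:=m/(k(k+1))$. Thus $\varepsilon X=2\tau\delta$.
\item $q_j:=(1+a)/(a-\zeta_j)$ and $x_j:=|q_j|-1\ge0$. By \eqref{eq:assume},
\begin{equation}\label{eq:S}
S:=\sum_jx_j\le(1-\delta)X.
\end{equation}
\item $\mu:=\frac1m\sum_jq_j$, $\rho:=|\mu|$ and $D:=k(1+S/m-\rho)\ge0$. By \eqref{eq:S},
\begin{equation}\label{eq:rho}
k(2c-\rho)\ge\delta+D.
\end{equation}
\item $b:=a/(1+a)<1/2$.
\item $F(t):=\prod_j(1-tq_j)$. We write $F_j$ and $F_{ij}$ for this product with the indicated factors omitted.
\item $K(z):=\sum_{r=0}^{k-1}\binom{m+r}rz^r$ and $\Omega(z):=k^{-2}\sum_{r=0}^{k-1}(r+1)z^r$.
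\item $\gamma:=1/3$ if $k\ge3$, and $\gamma:=1/4$ if $k=2$.
\item $e_j$ is the $j$th elementary symmetric function.
\end{itemize}

\section{Communication identities and kernel estimates}\label{sec:identities}

\begin{lem}[Communication identities]\label{lem:identities}
The following hold:
\begin{equation}\label{eq:polarid}
\prod_j(a+\varepsilon q_j)=\Bigl(1+\frac1k\sum_j\frac{1-a^2}{1-az_j}\Bigr)\prod_j\frac{1-az_j}{a-z_j},
\end{equation}
\begin{equation}\label{eq:originid}
\int_0^bt^{k-1}F(t)\dd t=\frac{b^kh(0)}{G(a)},
\end{equation}
\begin{equation}\label{eq:pairid}
1=T+\frac1m\sum_{i<j}(q_i-q_j)^2\int_0^btK(\mu t)F_{ij}(t)\dd t,
\end{equation}
where
\[
T:=(1-\mu b)K(\mu b)F(b)+\binom{n-1}{k-1}(\mu b)^k\,\frac{nh(0)}{G(a)}.
\]
\end{lem}

\begin{proof}
Since $a+\varepsilon q_j=(1-a\zeta_j)/(a-\zeta_j)$, both sides of \eqref{eq:polarid} equal $a^mG(1/a)/G(a)$.

Put $z=a-(1+a)t$. Then $F(t)=G(z)/G(a)$ and $\frac{\mathrm d}{\mathrm dt}\bigl(t^kh(z)\bigr)=t^{k-1}G(z)$. As $z=0$ when $t=b$, this proves \eqref{eq:originid}.

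Next, $F_i-F_j=t(q_i-q_j)F_{ij}$, and so
\[
(1-\mu t)F'+m\mu F=\sum_j(\mu-q_j)F_j=-\frac tm\sum_{i<j}(q_i-q_j)^2F_{ij}.
\]
Comparing coefficients shows that
\[
(1-z)K'(z)-(m+1)K(z)=-n\binom{n-1}{k-1}z^{k-1}.
\]
The derivative of $(1-\mu t)K(\mu t)F(t)$ is therefore
\[
-n\binom{n-1}{k-1}\mu^kt^{k-1}F(t)-\frac tmK(\mu t)\sum_{i<j}(q_i-q_j)^2F_{ij}(t).
\]
Integrate from $0$ to $b$ and use \eqref{eq:originid} to obtain \eqref{eq:pairid}.
\end{proof}

Every term of \eqref{eq:pairid} will be measured against $\Omega(\rho)$.

\begin{lem}[Kernel estimates]\label{lem:kernel}
If $u_r/(r+1)$ is positive and nondecreasing for $0\le r\le k-1$, then
\begin{equation}\label{eq:cheb}
\sum_{r=0}^{k-1}u_r\rho^r\le\Omega(\rho)\sum_{r=0}^{k-1}u_r(2c)^r.
\end{equation}
Moreover,
\begin{equation}\label{eq:Omega}
\Omega(\rho)\bigl(1+\gamma(\delta+D)\bigr)\le1.
\end{equation}
\end{lem}

\begin{proof}
The identity $k^2(z-1)^2\Omega(z)=1+z^k(kz-k-1)$ gives $\Omega(2c)=1$. Thus the increasing weights $w_r=k^{-2}(r+1)(2c)^r$ sum to one. With $\theta=\rho/(2c)\in[0,1]$ we have $\Omega(\rho)=\sum_rw_r\theta^r$. Now \eqref{eq:cheb} is Chebyshev's sum inequality, with weights $w_r$, for the oppositely ordered sequences $\theta^r$ and $u_r/(r+1)$.

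Let $v_j=\sum_{r>j}w_r-\gamma(k+1)w_j$. Since $k(2c-\rho)=(k+1)(1-\theta)$,
\[
1-\Omega(\rho)\bigl(1+\gamma k(2c-\rho)\bigr)=(1-\theta)\sum_{j=0}^{k-1}v_j\theta^j.
\]
The $v_j$ decrease, and their sum is $\sum_rrw_r-\gamma(k+1)$. This is zero for $k=2$. For $k\ge3$ it is nonnegative, because $(2c)^r$ increases with $r$ and hence
\[
\sum_rrw_r\ge\frac{\sum_rr(r+1)}{\sum_r(r+1)}=\frac{2(k-1)}3\ge\frac{k+1}3.
\]
Chebyshev's inequality now gives $\sum_jv_j\theta^j\ge0$, and \eqref{eq:Omega} follows from \eqref{eq:rho}.
\end{proof}

\section{The polar channel}\label{sec:polar}

Put $W_j=|a+\varepsilon q_j|$. For $|z|\le1$ we have $|1-az|\ge|a-z|$ and $\Ree\frac1{1-az}\ge\frac1{1+a}$. Together with \eqref{eq:polarid}, these facts give
\begin{equation}\label{eq:polar}
1\le W_j\le1+\varepsilon x_j,\qquad \prod_jW_j\ge1+\varepsilon X.
\end{equation}
We draw three consequences.

\begin{lem}[Small degrees]\label{lem:small}
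We have $m\ge k^2+k+2$. In particular, $\tau>1$.
\end{lem}

\begin{proof}
By \eqref{eq:S}, \eqref{eq:polar} and the arithmetic--geometric mean inequality,
\[
1+\frac{\varepsilon(1-\delta)}k\ge(1+\varepsilon X)^{1/m}.
\]
This is false for $m=1$. For $m\ge2$, Taylor's formula shows that the right side is strictly greater than $1+\varepsilon/k-(m-1)\varepsilon^2/(2k^2)$. Hence $2k\delta<(m-1)\varepsilon$, that is, $k(k+1)<m-1$.
\end{proof}

\begin{lem}[Angular defect]\label{lem:D}
We have $aD\le(\tau-1)\delta(1-\delta)$.
\end{lem}

\begin{proof}
Put $u=1+\varepsilon X$, and relabel so that $v:=W_1$ is the largest $W_j$. Then $1\le v\le u$, and \eqref{eq:polar} gives
\[
\sum_{j\ge2}(W_j-1)\ge\log\frac uv\ge\frac{2(u-v)}{u+v}.
\]
Let $d=\sum_j(1+\varepsilon x_j-W_j)$, a sum of nonnegative terms. By \eqref{eq:S},
\[
d+\varepsilon\delta X\le u-v-\frac{2(u-v)}{u+v}=\frac{(u-1)^2-(v-1)^2}{u+v}\le\frac{\varepsilon^2X^2}{u+v}.
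\]
On the other hand,
\[
(1+\varepsilon x_j)^2-W_j^2=2a\varepsilon(|q_j|-\Ree q_j),\qquad \sum_j(|q_j|-\Ree q_j)\ge XD.
\]
Since $1+\varepsilon x_j+W_j\le u+v$ and $u+v\ge2+\varepsilon X$, it follows that
\[
2a\varepsilon XD\le(u+v)d\le\varepsilon^2X^2-\varepsilon\delta X(2+\varepsilon X).
\]
Dividing by $2\varepsilon X$ gives $aD\le\delta\bigl((1-\delta)\tau-1\bigr)$, which implies the claim.
\end{proof}

The third consequence prevents the excess $S$ from being carried by a single $x_j$ when $a$ is very close to $1$.

\begin{lem}[Spreading of the excess]\label{lem:e2}
We have
\[
e_2(x)\ge\frac{(k+1)X}2\max\Bigl\{0,\,1-\frac{2\tau\delta}3\Bigr\}.
\]
\end{lem}

\begin{proof}
We may assume $\varepsilon X=2\tau\delta<3$. From $je_j(x)\le Se_{j-1}(x)$ we get $e_j(x)\le(X/3)^{j-2}e_2(x)$ for $j\ge2$. Expanding $\prod_j(1+\varepsilon x_j)\ge1+\varepsilon X$ now yields
\[
\varepsilon\delta X\le\varepsilon(X-S)\le\sum_{j\ge2}\varepsilon^je_j(x)\le\frac{\varepsilon^2e_2(x)}{1-\varepsilon X/3}.
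\]
Finally, $\delta/\varepsilon=(k+1)/2$.
\end{proof}

\section{The centered origin channel}\label{sec:origin}

By Lemma~\ref{lem:small}, the number $\ell:=1-X/(m-2)$ lies in $(0,1)$. Define two constants that depend only on $k$ and $m$:
\begin{align*}
E&:=c^{m+1}\Bigl(K(c)+\binom{n-1}{k-1}c^{k-1}\Bigr),\\
\kappa&:=\frac m{(m-1)k^2}\sum_{r=0}^{k-1}\frac{(r+1)(2c)^r}{\ell^{\,r+2}}.
\end{align*}

\begin{lem}[Endpoint estimate]\label{lem:endpoint}
We have $|T|\le\Omega(\rho)E$.
\end{lem}

\begin{proof}
By \eqref{eq:assume}, $\prod_j|a-\zeta_j|^{-1}\le c^m$. Also $1-bq_j=-\zeta_j/(a-\zeta_j)$ and $|h(0)|\le1$. Therefore
\[
|F(b)|\le c^m,\qquad\Bigl|\frac{nh(0)}{G(a)}\Bigr|\le c^m,\qquad|1-\mu b|\le c,\qquad|\mu b|\le\frac\rho2\le c.
\]
Consequently
\[
|T|\le c^{m+1}\Bigl(K(\rho/2)+\binom{n-1}{k-1}(\rho/2)^{k-1}\Bigr).
\]
For $r\le k-2$, consecutive values of $\binom{m+r}r2^{-r}/(r+1)$ have ratio $(m+r+1)/(2r+4)\ge1$. So \eqref{eq:cheb} applies and gives the claim.
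\end{proof}

To estimate the sum in \eqref{eq:pairid}, put
\[
y_j=\frac{x_j}a,\qquad Y=\sum_jy_j,\qquad L_{ij}(t)=\prod_{s\ne i,j}(1-t+ty_s).
\]
Since $1-\delta\le a$, we have $Y\le X$. The convex function $|1-tq_j|$ equals $1$ at $t=0$, and at $t=b$ it is at most $|q_j|/(1+a)=1-b+by_j$. Hence
\begin{equation}\label{eq:majorant}
|F_{ij}(t)|\le L_{ij}(t)\qquad(0\le t\le b).
\end{equation}
Now write $|q_i-q_j|^2=a^2(y_i-y_j)^2+\omega_{ij}$, where
\[
\omega_{ij}=2\bigl(|q_i||q_j|-\Ree(q_i\overline{q_j})\bigr)\ge0.
\]
Since $L_{ij}\ge0$ on $[0,1]$, \eqref{eq:pairid} and \eqref{eq:majorant} imply
\begin{equation}\label{eq:split}
1\le|T|+R+A,
\end{equation}
where the radial and angular parts are
\begin{align*}
R&:=\frac{a^2}m\sum_{i<j}(y_i-y_j)^2\int_0^1tK(\rho t)L_{ij}(t)\dd t,\\
A&:=\frac1m\sum_{i<j}\omega_{ij}\int_0^1tK(\rho t)L_{ij}(t)\dd t.
\end{align*}

The next estimate is the main step. It is an equality when only one $x_j$ is nonzero.

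\begin{lem}[Radial estimate]\label{lem:radial}
We have
\[
R\le\Omega(\rho)\Bigl(\frac{S^2}{X^2}-\frac{k(k-1)}{m(m-1)}\,e_2(x)\Bigr).
\]
\end{lem}

\begin{proof}
Write $e_s=e_s(y)$, and let superscripts mark omitted variables. For $0\le s\le m-2$, counting monomials gives
\begin{align*}
\sum_{i<j}(y_i^2+y_j^2)e_s^{(ij)}&=(m-s-1)\bigl(Ye_{s+1}-(s+2)e_{s+2}\bigr),\\
\sum_{i<j}2y_iy_je_s^{(ij)}&=(s+1)(s+2)e_{s+2}.
\end{align*}
Subtracting, we obtain
\[
\sum_{i<j}(y_i-y_j)^2e_s^{(ij)}=(m-s-1)Ye_{s+1}-m(s+2)e_{s+2}.
\]
Write $R=a^2\sum_{r=0}^{k-1}R_r\rho^r$ by expanding $K$. Fix $r$, and set
\[
B_s:=\binom{m+r}r\int_0^1t^{r+s+1}(1-t)^{m-s-2}\dd t=\frac{(r+s+1)!\,(m-s-2)!}{r!\,m!}.
\]
Since $L_{ij}(t)=\sum_{s=0}^{m-2}e_s^{(ij)}t^s(1-t)^{m-s-2}$,
\[
R_r=\sum_{s=0}^{m-2}B_s\Bigl(\frac{m-s-1}m\,Ye_{s+1}-(s+2)e_{s+2}\Bigr).
\]
Here $B_0=(r+1)/(m(m-1))$, and $(m-j)B_{j-1}=(r+j)B_{j-2}$ for $2\le j\le m-1$. Collecting the terms in each $e_j$ gives
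\[
R_r=\frac{(r+1)Y^2}{m^2}-\sum_{j=2}^{m-1}B_{j-2}\Bigl(j-\frac{(r+j)Y}m\Bigr)e_j-mB_{m-2}e_m.
\]
Because $Y/m\le1/k$ and $r\le k-1$,
\[
j-\frac{(r+j)Y}m\ge(j-1)\Bigl(1-\frac1k\Bigr)\ge0.
\]
We may therefore discard the terms with $j\ge3$, which leaves
\[
R_r\le(r+1)\Bigl(\frac{Y^2}{m^2}-\frac{(k-1)e_2(y)}{km(m-1)}\Bigr).
\]
Multiply by $a^2\rho^r$ and sum over $r$, using $aY=S$ and $a^2e_2(y)=e_2(x)$.
\end{proof}

\begin{lem}[Angular estimate]\label{lem:angular}
We have $A\le\Omega(\rho)\,\dfrac{2\kappa D}{k\tau}$.
\end{lem}

\begin{proof}
Since $\rho\le1+S/m\le2c$,
\[
\frac1m\sum_{i<j}\omega_{ij}=m\bigl((1+S/m)^2-\rho^2\bigr)\le\frac{2m(k+1)D}{k^2}.
\]
The arithmetic--geometric mean inequality gives $L_{ij}(t)\le(1-\ell t)^{m-2}$ on $[0,1]$. Extend the integral of this majorant to $[0,1/\ell]$ and then apply \eqref{eq:cheb}:
\[
\int_0^1tK(\rho t)L_{ij}(t)\dd t\le\frac1{m(m-1)}\sum_{r=0}^{k-1}\frac{(r+1)\rho^r}{\ell^{\,r+2}}\le\Omega(\rho)\frac{k^2\kappa}{m^2}.
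\]
The product of these two bounds is the stated one, as $(k+1)/m=1/(k\tau)$.
\end{proof}

Substitute Lemmas~\ref{lem:endpoint}--\ref{lem:angular} into \eqref{eq:split}, and use \eqref{eq:S}, \eqref{eq:Omega} and Lemma~\ref{lem:e2}. This gives the following.

\begin{prop}[Scalar inequality]\label{prop:scalar}
Under \eqref{eq:assume},
\[
1+\gamma(\delta+D)\le(1-\delta)^2+E-\frac{k^2-1}{2(m-1)}\max\Bigl\{0,\,1-\frac{2\tau\delta}3\Bigr\}+\frac{2\kappa D}{k\tau}.
\]
\end{prop}

\section{Analytic elimination}\label{sec:elimination}

By Lemma~\ref{lem:small}, the admissible pairs that remain are those with
\begin{equation}\label{eq:range}
k\ge3,\ m\ge k^2+k+2,\qquad\text{or}\qquad k=2,\ m\ge130.
\end{equation}
Put $\beta=2\tau E/3$. In Appendix~\ref{app:constants} we check that, throughout \eqref{eq:range},
\begin{gather}
E\le\frac{k^2-1}{2(m-1)},\qquad\text{and }\ \beta<\frac1{10}\ \text{ if }k=2,\label{eq:Ebound}\\
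\frac{2\kappa}k\le\frac{2\tau}{\tau-1}+\gamma\tau.\label{eq:kappabound}
\end{gather}

\begin{prop}\label{prop:interior}
Assumption \eqref{eq:assume} is impossible for every admissible pair.
\end{prop}

\begin{proof}
By \eqref{eq:Ebound}, the two middle terms on the right in Proposition~\ref{prop:scalar} add up to at most $\beta\delta$. Thus
\begin{equation}\label{eq:final}
(2+\gamma-\beta-\delta)\delta+\gamma D\le\frac{2\kappa D}{k\tau}.
\end{equation}
We claim that
\begin{equation}\label{eq:gain}
a(2+\gamma-\beta-\delta)>2(1-\delta).
\end{equation}
If $k\ge3$, then \eqref{eq:Ebound} gives $\beta\le\frac{(k-1)m}{3k(m-1)}\le\gamma$, and $a\ge1-\delta/2$. So the left side of \eqref{eq:gain} is at least $2(1-\delta/2)^2>2(1-\delta)$. If $k=2$, then $a=1-2\delta/3$, and the left side exceeds the right by at least
\[
\frac3{20}-\frac{13}{30}\delta+\frac23\delta^2.
\]
This quadratic has negative discriminant, so it is positive. The claim follows.

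By \eqref{eq:gain} and Lemma~\ref{lem:D}, the first term of \eqref{eq:final} is strictly greater than $2D/(\tau-1)$. Hence
\[
\Bigl(\frac{2\tau}{\tau-1}+\gamma\tau\Bigr)D<\frac{2\kappa}kD.
\]
Since $D\ge0$, this contradicts \eqref{eq:kappabound}.
\end{proof}

\section{Boundary zeros and equality}\label{sec:equality}

We include the boundary computation of Meir and Sharma \cite{MS69}, since its equality case is needed.

\begin{lem}[Boundary case]\label{lem:boundary}
If $a=1$ and $h(1)\ne0$, then $\sum_j|1-\zeta_j|^{-1}\ge cm$. Equality holds exactly when all $z_j$ have modulus one and all $\zeta_j$ are real.
\end{lem}

\begin{proof}
We have $G(1)=kh(1)$ and $G'(1)=(k+1)h'(1)$. Therefore
\[
\sum_j\frac1{|1-\zeta_j|}\ge\Ree\frac{G'(1)}{G(1)}=\frac{k+1}k\sum_j\Bigl(\frac12+\frac{1-|z_j|^2}{2|1-z_j|^2}\Bigr)\ge cm.
\]
The first step is an equality precisely when every $\zeta_j$ is real, and the last precisely when every $|z_j|=1$.
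\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multiple}]
After the reductions of Section~\ref{sec:notation}, apply Proposition~\ref{prop:interior} if $a<1$ and Lemma~\ref{lem:boundary} if $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $p(z)=(z-a)g(z)$ and set $h=g^{(k-1)}$. This polynomial has degree $n-k$, and its zeros lie in $\overline{\mathbb D}$ by the Gauss--Lucas theorem. Leibniz's rule gives $p^{(k)}=kh+(z-a)h'$, so \eqref{eq:main} follows from Theorem~\ref{thm:multiple}.

Suppose that equality holds. Then $|a|=1$, and we rotate so that $a=1$. The sum is finite, so $h(1)\ne0$. By Lemma~\ref{lem:boundary}, all zeros of $h$ lie on the unit circle and all $\zeta_j$ are real.

If the zeros of a nonconstant polynomial lie in $\overline{\mathbb D}$, then any critical point on the unit circle is also a zero, again by Gauss--Lucas. Applying this $k-1$ times shows that a zero of $h$ of multiplicity $\nu$ is a zero of $g$ of multiplicity $\nu+k-1$. If $h$ has $s$ distinct zeros, then $n-k+s(k-1)\le n-1$. Since $k\ge2$, this forces $s=1$.

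Thus $g(z)=C(z-z_0)^{n-1}$ with $|z_0|=1$ and $z_0\ne1$. One zero of $p^{(k)}$ is $(kz_0+m)/n$. It is real, so $z_0=-1$.

Conversely, for $p(z)=(z-1)(z+1)^{n-1}$ the reciprocal distances are $1/2$, repeated $m-1$ times, and $n/(2k)$. Their sum is $cm$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
For $\lambda\ge1$, apply Jensen's inequality to \eqref{eq:main}. If $m\ge2$, the reciprocal distances in the extremal example have mean $c$ and are not all equal. For $0<\lambda<1$, strict concavity makes the mean of their $\lambda$th powers smaller than $c^\lambda$.
\end{proof}

\appendix
\section{Constants}\label{app:constants}

\subsection{Verification of \eqref{eq:Ebound}}
When $m$ increases by one, each binomial coefficient in $E$ grows by a factor of at most $(m+k)/(m+1)$. So $(m-1)E$ is multiplied by at most $c(m+k)/(m-1)$, which is less than one throughout \eqref{eq:range}. Hence $(m-1)E$ and $\beta$ both decrease with $m$, and only the smallest $m$ needs to be checked.

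For $k=2$ and $m=130$, we have $E=\frac{395}2(3/4)^{131}<10^{-13}$. This gives both assertions.

For $k=3$ and $m=14$, we have $E=\frac{353}3(2/3)^{15}<0.27<4/13$.

For $k\ge4$ and $m=k^2+k+2$, the required upper bound exceeds $1/3$. Since $c\le5/8$ and $K(1)=\binom n{k-1}$,
\[
E\le2\Bigl(\frac58\Bigr)^{m+1}\binom n{k-1}.
\]
At $k=4$ the right side is $5200\,(5/8)^{23}<0.11$. For $k\ge5$ we use $\binom n{k-1}\le5^{k-1}(6/5)^n$ to get
\[
E\le2\cdot5^{k-1}\Bigl(\frac58\Bigr)^{k^2+k+3}\Bigl(\frac65\Bigr)^{k^2+2k+2}.
\]
This is less than $0.2$ at $k=5$, and passing from $k$ to $k+1$ multiplies it by $6(3/4)^{2k+2}<1$.

\subsection{Verification of \eqref{eq:kappabound}}
For fixed $k$, the number $\ell$ increases with $m$, so $\kappa$ decreases. When $k\ge3$,
\[
\frac{2\tau}{\tau-1}+\frac\tau3=\frac73+\frac2{\tau-1}+\frac{\tau-1}3\ge\frac73+2\sqrt{\frac23}>3.9.
\]

If $k\ge4$, then $m\ge22$ and $\ell\ge1-1.1/k$. The quantity $(1-1.1/k)^{-k-1}$ decreases with $k$. Using $\Omega(2c)=1$, we obtain
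\[
\kappa\le\frac{22}{21}\,\ell^{-k-1}\le\frac{22}{21}\Bigl(\frac{40}{29}\Bigr)^5<5.3.
\]
Thus $2\kappa/k<2.7$.

If $k=3$, then
\[
\kappa=\frac m{9(m-1)}\Bigl(\ell^{-2}+\frac83\ell^{-3}+\frac{16}3\ell^{-4}\Bigr).
\]
At $m=14$ we have $\ell=11/18$ and $\kappa<6.3$. This suffices for $14\le m\le20$, where $2\tau/(\tau-1)\ge5$. At $m=21$ we have $\ell=12/19$ and $\kappa<5.5$, so $2\kappa/3<3.7$ for all $m\ge21$.

If $k=2$, then $\kappa=\frac m{4(m-1)}(\ell^{-2}+3\ell^{-3})$. At $m=130$ we have $\ell=63/128$ and $\kappa<7.38$. For $m\ge130$, the right side of \eqref{eq:kappabound} exceeds $2+130/24>7.41$.

\begin{thebibliography}{ILRT26}

\bibitem[An26]{An26} S.~An, \emph{The statistical laws of polynomial differentiation: H\"older duality and a sharp quadratic inequality beyond Sendov's conjecture}, arXiv:2612.49545.

\bibitem[BX99]{BX99} J.~E. Brown and G.~Xiang, \emph{Proof of the Sendov conjecture for polynomials of degree at most eight}, J. Math. Anal. Appl. \textbf{232} (1999), 272--292.

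\bibitem[ILRT26]{ILRT26} M.~Ismoilov, Z.~Li, K.~Rakhimov and C.~Tan, \emph{Higher-derivative conjectures of Sendov}, arXiv:2611.23039.

\bibitem[Maz26]{Maz26} L.~Mazur, \emph{A computer-assisted proof of Sendov's conjecture}, ProofAtlas manuscript, August 2026.

\bibitem[MS69]{MS69} A.~Meir and A.~Sharma, \emph{On Ilyeff's conjecture}, Pacific J. Math. \textbf{31} (1969), 459--467.

\bibitem[Sen02]{Sen02} Bl.~Sendov, \emph{Generalization of a conjecture in the geometry of polynomials}, Serdica Math. J. \textbf{28} (2002), 283--304.

\bibitem[TZ25]{TZ25} Q.~Tang and T.~Zhang, \emph{Sharp Schoenberg type inequalities and the de Bruin--Sharma problem}, preprint, 2025.

\bibitem[Tao22]{Tao22} T.~Tao, \emph{Sendov's conjecture for sufficiently-high-degree polynomials}, Acta Math. \textbf{229} (2022), 347--392.

\bibitem[Tao26]{Tao26} T.~Tao, \emph{A digestion of the proof of Sendov's conjecture}, What's New, August 12, 2026.

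\bibitem[Zha26]{Zha26} T.~Zhang, \emph{Beyond Sendov's conjecture: the quadratic Tang--Zhang inequality}, arXiv:2609.19126.

\end{thebibliography}
\end{document}
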